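\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\begin{document}

\title[Injective morphisms in type FC]{Injective morphisms between Artin-Tits
groups of type FC: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godelle showed, using the Deligne complex and its normal cube paths, that
LCM-homomorphisms between Artin-Tits groups of type FC are injective. We prove
this theorem using only divisibility. Two short inductions in the positive
monoids show that these morphisms preserve Dehornoy's irreducible
multifractions, and the second induction also gives the uniqueness of these
multifractions, which we prove in full.

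\medskip\noindent\textsc{R\'esum\'e.}
Godelle a \'etabli l'injectivit\'e des LCM-homomorphismes en type FC par des
m\'ethodes g\'eom\'etriques. Nous en donnons une preuve fond\'ee sur la seule
divisibilit\'e~: ces morphismes pr\'eservent les multifractions
irr\'eductibles de Dehornoy, dont nous red\'emontrons l'unicit\'e.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a Coxeter matrix $(m_{s,t})$ over a finite set $S$, whose elements we call
letters, and write $[a,b\rangle^k$ for the alternating product $aba\cdots$ with
$k$ factors. The Artin-Tits group $A_S$ and the Artin-Tits monoid $A_S^+$ are
both defined by the presentation
\[
\big\langle\, S \;\big|\; [s,t\rangle^{m_{s,t}}=[t,s\rangle^{m_{s,t}}
\ \text{ for } s\ne t,\ m_{s,t}<\infty \,\big\rangle .
\]
The monoid embeds in the group \cite{Par}, and as in \cite{God} we regard it as
a submonoid. Its elements are called \emph{positive}. We put $g\le h$ when
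$g^{-1}h$ is positive. This is a left-invariant partial order on $A_S$, which
restricts to left divisibility on $A_S^+$. Elements with a common upper bound
are called \emph{compatible}. Joins and meets, when they exist, are written
$\vee$ and $\wedge$. A subset $X$ of $S$ is \emph{spherical} if it generates a
finite subgroup of the Coxeter group. It then has a join, denoted $\Delta_X$.

\begin{Def}[{\cite[D\'efinition 0.1]{God}}]\label{def:lcm}
Consider two Artin-Tits groups $A_S$ and $A_{S'}$. Suppose that each $s\in S$
is assigned a nonempty subset $p(s)$ of $S'$, in such a way that for all
$s\neq t$:
\begin{itemize}
\item[\bf(L0)] $p(s)\cap p(t)=\emptyset$;
\item[\bf(L1)] every set $p(s)$ is spherical;
\item[\bf(L2)] if $m=m_{s,t}$ is finite, then
$[\Delta_{p(s)},\Delta_{p(t)}\rangle^{m}
=[\Delta_{p(t)},\Delta_{p(s)}\rangle^{m}=\Delta_{p(s)}\vee\Delta_{p(t)}$;
\item[\bf(L3)] if $m_{s,t}=\infty$, then no set $\{u\}\cup p(t)$ with
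$u\in p(s)$ is spherical.
\end{itemize}
The morphism $\varphi\colon A_S\to A_{S'}$ given by
$\varphi(s)=\Delta_{p(s)}$ is called an \emph{LCM-homomorphism}.
\end{Def}

\begin{Def}[\cite{ChD}]
The group $A_S$ has \emph{type FC} if every $X\subset S$ such that
$m_{s,t}<\infty$ for all $s,t\in X$ is spherical.
\end{Def}

The purpose of this note is to give a simple proof of the following theorem.

\begin{Thm}[{Godelle \cite[Th\'eor\`eme 0.4]{God}}]\label{thm:main}
Every LCM-homomorphism between two Artin-Tits groups of type FC is injective.
\end{Thm}

Crisp introduced LCM-homomorphisms for finite labels and proved the theorem in
spherical type \cite{Cri}. He then treated the morphisms that come from graph
symmetries in type FC \cite{Cri2}. Godelle's proof first shows that $\varphi$
respects square-free elements, normal forms, gcds and coprime fractions. It
then passes to the Deligne complex, whose cubical metric is CAT(0) in type FC
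\cite{ChD}, and shows that $\varphi$ respects the normal cube paths of
\cite{NiR,AlC}. Castella later extended the results on monoids, and on groups
of spherical type, to admissible partitions \cite{Cas}.

We use none of these results. An element of $A_S$ is reached from $1$ by a path
that goes alternately up and down for $\le$. Such a path can be simplified when
a first letter of one step is compatible with the previous step. We show that
any simplification of its image under $\varphi$ comes from a simplification of
the path itself. In type FC each element is reached by only one path that
cannot be simplified, and the theorem follows.

The simplification rule and this uniqueness statement are due to Dehornoy
\cite[Theorems A and B]{Deh}, who speaks of multifractions. We reprove the
statement, following his strategy of local confluence. To our knowledge, its
use for LCM-homomorphisms is new, as is Proposition~\ref{prop:multiples}. That
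proposition is the only place where type FC enters. Applied to $\varphi$ it
lifts simplifications, and applied to the identity it gives confluence. Apart
from the embedding of the monoid recalled above, the proof of
Theorem~\ref{thm:main} quotes only the classical facts of Lemma~\ref{lem:BS}
and Newman's lemma on rewriting.

The other main result of \cite{God} holds in every type. It is not needed for
Theorem~\ref{thm:main}, but we recover it on the way in a few lines.

\begin{Thm}[{Godelle \cite[Th\'eor\`eme 0.7]{God}}]\label{thm:nf}
An LCM-homomorphism maps the greedy normal form of a positive element, term by
term, to the greedy normal form of its image.
\end{Thm}

Section~1 collects the facts we need about divisibility. Section~2 studies
LCM-homomorphisms on positive elements and proves Theorem~\ref{thm:nf}.
Section~3 introduces the paths and proves Theorem~\ref{thm:main}.

\section{Generalities}

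\subsection{Artin-Tits monoids}

All positive words representing a given $a\in A_S^+$ have the same length
$\ell(a)$ and involve the same letters, which are said to \emph{occur} in $a$.
We call $a$ \emph{square-free} if none of these words contains a factor $ss$.
We write $A_X^+$ for the submonoid generated by $X\subset S$.

\begin{Lem}[{\cite[\S\S2--5]{BrS}}]\label{lem:BS}\leavevmode
\begin{enumerate}
\item[(i)] Two compatible positive elements have a join.
\item[(ii)] Distinct letters $s,t$ are compatible if and only if
$m_{s,t}<\infty$, and then $s\vee t=[s,t\rangle^{m_{s,t}}$.
\item[(iii)] A subset $X$ of $S$ has an upper bound if and only if it is
spherical. In that case its join $\Delta_X$ lies in $A_X^+$, is square-free and
is invariant under reversal of words. Moreover
$\Delta_XA_X^+=A_X^+\Delta_X$, and each element of $A_X^+$ lies below some
power of $\Delta_X$.
\end{enumerate}
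\end{Lem}

In particular, if $X$ is spherical, each letter of $X$ divides $\Delta_X$ on
both sides, and any two elements of $A_X^+$ have a join, which lies in $A_X^+$.

\begin{Lem}\label{lem:support}
If a letter $v$ is compatible with $b\in A_S^+$ and does not occur in $b$, then
$m_{u,v}<\infty$ for every letter $u$ that occurs in $b$.
\end{Lem}

\begin{proof}
We may assume $b\ne1$. Write $b=ub'$ with $u\in S$, and let $ud$ be an upper
bound of $b$ and $v$. By Lemma~\ref{lem:BS}(ii), $m_{u,v}<\infty$ and
$uv\le u\vee v\le ud$. So $d$ is an upper bound of $b'$ and $v$, and we
conclude by induction on $\ell(b)$.
\end{proof}

\subsection{Artin-Tits groups}

Let $g\mapsto\bar g$ be the involutive automorphism of $A_S$ that inverts every
letter. It reverses the order $\le$. For positive $a$, the element
$\bar a^{-1}$ is the reversal of $a$.

\begin{Lem}\label{lem:join}
If two elements of $A_S$ have both a common lower bound and a common upper
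bound, then they have a join and a meet.
\end{Lem}

\begin{proof}
After a left translation the lower bound is $1$, and the join is given by
Lemma~\ref{lem:BS}(i). For the meet, apply $g\mapsto\bar g$.
\end{proof}

\section{LCM-homomorphisms}

Throughout this section $\varphi\colon A_S\to A_{S'}$ is an LCM-homomorphism,
and $p(X)=\bigcup_{s\in X}p(s)$. The map $\varphi$ preserves $\le$ and sends
nontrivial positive elements to nontrivial positive elements. Since
$\Delta_{p(s)}$ is invariant under reversal, we also have
$\varphi(\bar g)=\overline{\varphi(g)}$.

\subsection{First letters}

The next statement can be deduced from \cite[\S2]{God}. We prove it directly,
with no assumption on the type.

\begin{Prop}\label{prop:letters}
Let $a\in A_S^+$, $s\in S$ and $u\in p(s)$. Then $u\le\varphi(a)$ if and only
if $s\le a$.
\end{Prop}

\begin{proof}
If $s\le a$, then $u\le\varphi(s)\le\varphi(a)$. We prove the converse by
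induction on $\ell(a)$. Assume $u\le\varphi(a)$ and $s\not\le a$. Then
$a\neq1$, so $t\le a$ for some letter $t\ne s$. The set $\{u\}\cup p(t)$ is
bounded above by $\varphi(a)$, hence is spherical. By (L3), $m=m_{s,t}$ is
finite. By (L2), the element
$\Delta=\varphi([s,t\rangle^m)=\varphi([t,s\rangle^m)$ equals
$\Delta_{p(s)\cup p(t)}$, so it is square-free.

Write $a=bc$ with $b=[t,s\rangle^k$, $c$ positive and $k$ maximal. Then
$1\le k<m$, because $s\not\le a$. Let $q$ be the last letter of the word
$[t,s\rangle^k$ and let $r$ be the other element of $\{s,t\}$. By maximality,
$r\not\le c$.

We have $\Delta_{p(s)}\varphi(b)=\varphi([s,t\rangle^{k+1})\le\Delta$. As $u$
divides $\Delta_{p(s)}$ on the right and $\Delta$ is square-free, it follows
that $u\not\le\varphi(b)$. Hence there is a letter $v$ with
\[
\varphi(b)\,v\le u\vee\varphi(b),
\]
and this join lies below both $\Delta$ and $\varphi(a)$. From
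$\varphi(b)v\le\Delta$ we get $v\in p(s)\cup p(t)$. We also get
$v\notin p(q)$, since $\varphi(b)$ ends with $\Delta_{p(q)}$ and $\Delta$ is
square-free. So $v\in p(r)$. From $\varphi(b)v\le\varphi(a)$ we get
$v\le\varphi(c)$. The induction hypothesis now gives $r\le c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Let $L(a)$ and $R(a)$ be the sets of letters that divide $a$ on the left and on
the right. We recall two standard facts \cite{Bou,Mic}, used only here. First,
if $X$ is spherical, $c$ is square-free and $L(c)\cap X=\emptyset$, then
$\Delta_Xc$ is square-free. Second, $(g_1,\dots,g_n)$ is a greedy normal form
exactly when the $g_i$ are nontrivial and square-free and
$L(g_{i+1})\subset R(g_i)$ for all $i<n$.

Proposition~\ref{prop:letters} gives $L(\varphi(a))=p(L(a))$ and, by reversal,
$R(\varphi(a))=p(R(a))$. If $sa$ is square-free, then $s\notin L(a)$, so
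$L(\varphi(a))\cap p(s)=\emptyset$. By the first fact and induction on the
length, $\varphi$ preserves square-free elements. By the second fact it
preserves normal forms.
\end{proof}

\subsection{Common multiples}

If $X\subset S$ is spherical, then so is $p(X)$, because it is bounded above by
$\varphi(\Delta_X)$.

\begin{Prop}\label{prop:multiples}
Assume that $A_S$ and $A_{S'}$ have type FC. Let $X\subset S$ be spherical, let
$B$ be a finite subset of $A^+_{p(X)}$, and let $a\in A_S^+$. If each element
of $B$ is compatible with $\varphi(a)$, then there is $c\in A_S^+$ such that
$\varphi(ac)$ is an upper bound of $B$.
\end{Prop}

\begin{proof}
We use induction on $\ell(a)$, for all $X$ and $B$ at once. The element
$\varphi(\Delta_X)$ lies in $\Delta_{p(X)}A_{p(X)}^+$, so
$\Delta_{p(X)}^n\le\varphi(\Delta_X^n)$ for all $n\geq 1$, by
Lemma~\ref{lem:BS}(iii). Thus for $a=1$ we can take $c=\Delta_X^n$ with $n$
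large.

Now let $a=ta'$ with $t\in S$. After shrinking $X$, we may assume that for each
$s\in X$ some letter of $p(s)$ occurs in some element of $B$. We claim that
$Y=X\cup\{t\}$ is spherical. Assume $t\notin X$, take $s\in X$, and let
$u\in p(s)$ occur in $b\in B$. Each $v\in p(t)$ lies below $\varphi(a)$, so is
compatible with $b$, and it does not occur in $b$ by (L0). By
Lemma~\ref{lem:support}, $m_{u,v}<\infty$. As $A_{S'}$ has type FC, the set
$\{u\}\cup p(t)$ is spherical, so $m_{s,t}<\infty$ by (L3). As $A_S$ has type
FC, the claim follows.

Therefore $p(Y)$ is spherical, and for each $b\in B$ we can write
$b\vee\varphi(t)=\varphi(t)b'$ with $b'\in A^+_{p(Y)}$. An upper bound of $b$
and $\varphi(t)\varphi(a')$ lies above $\varphi(t)b'$, so $b'$ is compatible
with $\varphi(a')$. By induction there is $c\in A_S^+$ with
$b'\le\varphi(a'c)$ for all $b\in B$. Then
$b\le\varphi(t)b'\le\varphi(ac)$.
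\end{proof}

The identity of $A_S$ is an LCM-homomorphism. Applying the proposition to it,
with $X=B=\{s,t\}$, gives the case of Dehornoy's $3$-Ore condition that we
need.

\begin{Cor}\label{cor:three}
In type FC, if two letters $s,t$ and a positive element $a$ are pairwise
compatible, then all three have a common upper bound. \qed
\end{Cor}

\section{Injectivity of LCM-homomorphisms}

\subsection{Zigzags}

Let $\le_i$ denote $\le$ for $i$ even and $\ge$ for $i$ odd, and let $\vee_i$
be the join for $\le_i$.

\begin{Def}
A \emph{zigzag} in $A_S$ is an eventually constant sequence
$x=(x_0,x_1,\dots)$ with
\[
1=x_0\le x_1\ge x_2\le x_3\ge\cdots .
\]
Its eventual value is its \emph{endpoint}. Let $i\ge1$, and let $y$ be an
element such that $x_i\le_i y\le_i x_{i+1}$. Suppose that $x_{i-1}$ and $y$
have a common upper bound for $\le_i$. If $i=1$, suppose that $x_0$ is such a
bound. Then the \emph{move} $(i,y)$ replaces
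\[
(x_{i-1},\,x_i)\qquad\text{by}\qquad(x_{i-1}\vee_i y,\ y).
\]
The move is \emph{elementary} if $x_i^{-1}y$ is a letter or the inverse of a
letter. A zigzag is \emph{irreducible} if it admits no elementary move.
\end{Def}

The join exists by Lemma~\ref{lem:join}, and the result of a move is a zigzag
with the same endpoint. If $x_i\le_i y'\le_i y$, the move $(i,y)$ has the same
effect as $(i,y')$ followed by $(i,y)$. So every move is a sequence, possibly
empty, of elementary moves.

Elementary moves can be read in the monoid. Given $i\geq 1$, define
$a,b\in A_S^+$ by $(x_{i-1},x_{i+1})=(x_ia,x_ib)$ if $i$ is even, and by
$(x_{i-1},x_{i+1})=(x_i\bar a,x_i\bar b)$ if $i$ is odd. Writing $y=x_is$ or
$y=x_i\bar s$ accordingly, we see that:
\begin{itemize}
\item[$(*)$] the elementary moves at $i$ correspond to the letters $s\le b$
that are compatible with $a$ and that, if $i=1$, satisfy $s\le a$.
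\end{itemize}

Call two zigzags \emph{equivalent} if they are connected by moves and inverses
of moves.

\begin{Lem}\label{lem:equiv}
Zigzags with the same endpoint are equivalent.
\end{Lem}

\begin{proof}
We make $A_S$ act on the set of classes. Let $x$ have endpoint $g$, and let $h$
be positive or the inverse of a positive element. Choose $n$ such that
$1\le_n h$ and $x_j=g$ for all $j\ge n$, and put
$x\cdot h=(x_0,\dots,x_n,gh,gh,\dots)$. If also $1\le_n k$, we have the
following moves, at $n+2$ and at $n+1$, where the terms are shown from index
$n$ on:
\begin{align*}
(g,\,gh,\,gh,\,ghk,\,ghk,\dots)&\longrightarrow
(g,\,ghk,\,ghk,\,ghk,\,ghk,\dots),\\
(g,\,gh,\,g,\,g,\dots)&\longrightarrow(g,\,g,\,g,\,g,\dots).
\end{align*}
The first move, with $h=1$, shows that the class of $x\cdot k$ does not depend
on $n$. Taking $n$ large, we see that it depends only on the class of $x$. The
two moves then show that $(x\cdot h)\cdot k$ is equivalent to $x\cdot hk$, and
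$(x\cdot h)\cdot h^{-1}$ to $x$. So $A_S^+$ acts on the classes by
permutations. As $A_S$ has the same presentation, the action extends to $A_S$.

Any zigzag $x$ is obtained from the constant zigzag by applying successively
$x_0^{-1}x_1$, $x_1^{-1}x_2,\dots$, whose product is the endpoint of $x$. Its
class therefore depends only on this endpoint.
\end{proof}

\begin{Prop}[Dehornoy \cite{Deh}]\label{prop:unique}
If $A_S$ has type FC, each of its elements is the endpoint of exactly one
irreducible zigzag.
\end{Prop}

\begin{proof}
Every element is the endpoint of some zigzag. Let $d_j$ be the length of
whichever of $(x_j^{-1}x_{j+1})^{\pm1}$ is positive. An elementary move at $i$
decreases $d_i$ and fixes $d_j$ for $j>i$. Finitely supported sequences of
natural numbers are well ordered by the lexicographic order read from the
right, so every sequence of elementary moves terminates. This proves existence.

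Newman's lemma \cite{New} says that a terminating, locally confluent rewriting
system has a single irreducible element in each equivalence class. By
Lemma~\ref{lem:equiv}, it remains to check local confluence: two elementary
moves $(i,y)$ and $(j,z)$ on a zigzag $x$, with $i\le j$, can be continued by
moves to a common result. Below we write $\le$, $\vee$, $\wedge$ for $\le_i$,
$\vee_i$, $\vee_{i+1}$. Lemma~\ref{lem:join} is self-dual, so it applies for
either parity of $i$.

\smallskip
\emph{Case $j\ge i+2$.} The move $(i,y)$ changes no term involved in $(j,z)$.
Among the terms involved in $(i,y)$, the move $(j,z)$ can change only
$x_{i+1}$, when $j=i+2$, and it then raises this term. So the two moves
commute.

\smallskip
\emph{Case $j=i$.} By $(*)$ the moves correspond to letters $s,t\le b$, each
compatible with $a$. By Corollary~\ref{cor:three}, the elements $x_{i-1},y,z$
have a common upper bound, and if $i=1$ then $x_0$ is one. Also
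$y\vee z\le x_{i+1}$. So either move can be followed by $(i,y\vee z)$, and in
both cases $(x_{i-1},x_i)$ becomes $(x_{i-1}\vee y\vee z,\ y\vee z)$.

\smallskip
\emph{Case $j=i+1$.} The elements $y$ and $z$ lie between $x_i\wedge z$ and
$x_{i+1}$, so $w=y\wedge z$ exists. The elements $x_{i-1}$ and $w$ lie between
$x_i\wedge z$ and $x_{i-1}\vee y$, so $e=x_{i-1}\vee w$ exists, and
$w\le e\le x_{i-1}\vee y$. Starting from $(x_{i-1},x_i,x_{i+1})$, we have the
two sequences of moves
\begin{gather*}
\xrightarrow{(i+1,z)}(x_{i-1},\,x_i\wedge z,\,z)
\xrightarrow{(i,w)}(e,\,w,\,z),\\
\xrightarrow{(i,y)}(x_{i-1}\vee y,\,y,\,x_{i+1})
\xrightarrow{(i+1,z)}(x_{i-1}\vee y,\,w,\,z)
\xrightarrow{(i-1,e)}(e,\,w,\,z).
\end{gather*}
If $i\ge2$, then $x_{i-2}\le x_{i-1}\le e$, so the move $(i-1,e)$ is allowed
and does not change $x_{i-2}$. If $i=1$, then $w\le y\le x_0$. So the move
$(i,w)$ is allowed, and $(i-1,e)$ is omitted because $x_0\vee y=x_0=e$.
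\end{proof}

\subsection{Injectivity of LCM-homomorphisms}

From now on $A_S$ and $A_{S'}$ have type FC, and
$\varphi\colon A_S\to A_{S'}$ is an LCM-homomorphism. If $x$ is a zigzag in
$A_S$, then $\varphi(x)=(\varphi(x_0),\varphi(x_1),\dots)$ is a zigzag in
$A_{S'}$.

\begin{Prop}\label{prop:irr}
If $x$ is irreducible, then so is $\varphi(x)$.
\end{Prop}

\begin{proof}
Suppose that $\varphi(x)$ admits an elementary move at $i$. Let $a,b$ be the
positive elements attached to $x$ and $i$ in $(*)$. Those attached to
$\varphi(x)$ are $\varphi(a)$ and $\varphi(b)$, so some letter
$u\le\varphi(b)$ is compatible with $\varphi(a)$. As $u$ occurs in
$\varphi(b)$, it belongs to $p(s)$ for some $s\in S$, and $s\le b$ by
Proposition~\ref{prop:letters}.

Proposition~\ref{prop:multiples}, with $X=\{s\}$ and $B=\{u\}$, gives
$c\in A_S^+$ such that $u\le\varphi(ac)$. If $i=1$, then $u\le\varphi(a)$ and
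we take $c=1$. By Proposition~\ref{prop:letters} again, $s\le ac$. So $s$ is
compatible with $a$, and $s\le a$ if $i=1$. By $(*)$, the zigzag $x$ admits an
elementary move at $i$.
\end{proof}

We obtain Theorem~\ref{thm:main} in a slightly more precise form.

\begin{Thm}
Let $\varphi\colon A_S\to A_{S'}$ be an LCM-homomorphism between Artin-Tits
groups of type FC. Then $\varphi^{-1}(A_{S'}^+)=A_S^+$, and $\varphi$ is
injective.
\end{Thm}

\begin{proof}
Suppose that $\varphi(g)$ is positive, and let $x$ be the irreducible zigzag
with endpoint $g$. The zigzags $\varphi(x)$ and
$(1,\varphi(g),\varphi(g),\dots)$ are irreducible and have the same endpoint,
so they are equal by Proposition~\ref{prop:unique}. Hence
$\varphi(x_i^{-1}x_{i+1})=1$ for all $i\ge1$. Since $x_i^{-1}x_{i+1}$ or its
inverse is positive, this forces $x_i=x_{i+1}$. So $g=x_1$ is positive.
Finally, if $\varphi(g)=1$, then $g$ and $g^{-1}$ are both positive, and $g=1$.
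\end{proof}

\end{document}
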